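\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Bscr{\mathcal{B}}
\newcommand\Escr{\mathcal{E}}
\newcommand\Fscr{\mathcal{F}}
\newcommand\Oscr{\mathcal{O}}
\newcommand\Sscr{\mathcal{S}}
\newcommand\Tscr{\mathcal{T}}
\newcommand\PP{\mathbb{P}}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\HH{\mathrm{H}}
\newcommand\sHom{\mathcal{H}\mathrm{om}}
\newcommand\sExt{\mathcal{E}\mathrm{xt}}

\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\coh{coh}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\qgr{qgr}
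\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ZZ{Z}

\title{Exceptional collections of length 4 for maximal orders, without a blowup formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Belmans and Presotto realised the infinite family of Euler forms of rank~4 found by de Thanhoffer de V\"olcsey and Van den Bergh, by pulling back maximal orders from~$\PP^2$ to its blowup in a point. Their proof goes through an extension of Orlov's blowup formula to orders and two versions of noncommutative Serre duality. We prove their theorem, for every noncommutative plane finite over its center and every fat point, with no blowup formula and no duality. The contribution of the blowup is reduced to the cohomology of~$\Oscr$ and~$\Oscr(-1)$ on~$\PP^1$ and two short exact sequences.
\end{abstract}

\tableofcontents

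\section{Introduction}
A full exceptional collection on a smooth projective surface gives a basis of the Grothendieck group in which the Gram matrix~$M$ of the Euler form is upper unitriangular, and the Serre automorphism~$M^{-1}M^{\mathrm{t}}$ is unipotent. De Thanhoffer de V\"olcsey and Van den Bergh determined all integral matrices of size~4 with these two properties~\cite[theorem~A]{dTVdB}. Up to mutations and sign changes they are the matrix of~$\PP^1\times\PP^1$ and the matrices
\begin{equation}
  \tag{$\mathrm{B}_m$}
  \label{equation:Bm}
  \begin{pmatrix}
    1 & m & 2m & m \\
    0 & 1 & 3 & 3 \\
    0 & 0 & 1 & 3 \\
    0 & 0 & 0 & 1
  \end{pmatrix},
  \qquad m\in\mathbb{N}.
\end{equation}

The value~$m=0$ belongs to the disjoint union of~$\PP^2$ and a point, and~$m=1$ to the Hirzebruch surface~$\mathbb{F}_1$. A noncommutative~$\PP^1$-bundle with~$m=2$ was found by de Thanhoffer de V\"olcsey--Presotto~\cite{dTP}. Belmans--Presotto then realised the whole family~\cite[theorem~1]{BP}, and the two constructions for~$m=2$ are compared in~\cite{BPV}.

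\begin{theorem}[Belmans--Presotto]
  \label{theorem:existence}
  Let~$m\geq 2$. Then~$\mathbb{F}_1\cong\Bl_x\PP^2$ carries a sheaf of maximal orders whose derived category has a full and strong exceptional collection of length~4, and whose Euler form is of type~\eqref{equation:Bm}.
\end{theorem}

Their main theorem~\cite[theorem~26]{BP} is more precise. It starts from any noncommutative plane finite over its center, seen as a maximal order~$\Sscr$ on~$\PP^2$, and any fat point~$\Fscr$, say of multiplicity~$s$. If~$p$ is the blowup in the support of~$\Fscr$, then the pullbacks of Beilinson's collection and of~$\Fscr$ form a full and strong exceptional collection for~$p^*\Sscr$, which realises~$m=s$. In this paper we give a short proof of this statement, which is theorem~\ref{theorem:main} below.

In~\cite{BP} semiorthogonality and fullness come from a blowup formula for orders~\cite[theorem~30]{BP}. Its proof combines Orlov's proof of the commutative formula~\cite{Orlov} with derived projection formulas, Serre duality for orders and an \'etale splitting. The morphisms to the fourth object are computed separately, using the periodicity of fat point modules and Serre duality for noncommutative planes, and are then transported to the blowup~\cite[lemmas~24 and~25]{BP}.

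We replace these steps by a direct use of the isomorphism
\begin{equation}
  \label{equation:idea}
  (p^*\Fscr)^{\oplus s}\cong\Oscr_E\otimes p^*\Sscr,
\end{equation}
where~$E$ is the exceptional curve. The right-hand side is induced from a sheaf on~$\mathbb{F}_1$. By adjunction, the~$\Ext$-groups out of~$p^*\Fscr$ are therefore determined by ordinary~$\Ext$-groups out of~$\Oscr_E$. The same isomorphism shows that the collection generates every twist of~$p^*\Sscr$ by a line bundle, which gives fullness. The morphisms to~$\Fscr$ are read off on one affine chart.

The construction is that of Belmans and Presotto, and~\eqref{equation:idea} occurs in their proof of~\cite[lemma~25]{BP}, where it serves to compute a direct image. What we add is that it makes the blowup formula unnecessary, even in its commutative form. Generating twists by Koszul sequences is the classical argument for Beilinson's collection~\cite{Beilinson}. Testing a decomposition after applying a functor which detects zero objects is also a familiar device, developed systematically by Bergh--Schn\"urer~\cite{BS}. For the blowup formula in Van den Bergh's theory of noncommutative blowups we refer to~\cite[theorem~8.4.1]{VdB}.

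No result of~\cite{BP} is used. Like~\cite{BP}, we quote the cohomology of noncommutative planes and the structure theory which produces~$\Sscr$ and~$s$. These are stated in section~\ref{section:preliminaries}, and the proof is given in section~\ref{section:construction}. In section~\ref{subsection:explicit} we check the required structure by hand for one algebra for each~$m$, so that theorem~\ref{theorem:existence} does not depend on that structure theory.

\paragraph{Conventions}
The field~$k$ is algebraically closed of characteristic~0. The characteristic matters only for theorem~\ref{theorem:structure} and for the existence of roots of unity. Modules are right modules, and unadorned tensor products of sheaves are taken over the structure sheaf.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Artin--Schelter regular algebras}
Let~$A$ be a quadratic 3-dimensional Artin--Schelter regular algebra. By~\cite{AS,ATV1,ATV2} it is a connected graded noetherian domain, generated in degree~1, of global dimension~3 and with Hilbert series~$(1-t)^{-3}$. The trivial module has a resolution
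\begin{equation}
  \label{equation:koszul}
  0\to A(-3)\to A(-2)^{\oplus 3}\to A(-1)^{\oplus 3}\to A\to k\to 0.
\end{equation}
We write~$\pi\colon\gr A\to\qgr A$ for the quotient of the category of finitely generated graded modules by the finite-dimensional ones. By~\cite[theorem~8.1]{AZ} we have for~$j-i\geq -2$ that
\begin{equation}
  \label{equation:artin-zhang}
  \Ext^n_{\qgr A}(\pi A(i),\pi A(j))\cong
  \begin{cases}
    A_{j-i} & n=0, \\
    0 & n\neq 0.
  \end{cases}
\end{equation}

\begin{definition}
  A \emph{fat point module} of \emph{multiplicity}~$e\geq 2$ is a graded module~$F$, generated in degree~0 and without nonzero finite-dimensional submodules, such that~$\dim_kF_n=e$ for all~$n\geq 0$ and~$\pi F$ is simple.
\end{definition}

If the point scheme of~$A$ is~$\PP^2$ then~$\qgr A\cong\coh\PP^2$ and there are no fat point modules. So we assume that~$A$ corresponds to a triple~$(C,\sigma,\mathcal{L})$ in which~$C$ is a plane cubic,~$\sigma$ is an automorphism of~$C$ and~$\mathcal{L}=\Oscr_C(1)$~\cite{ATV1}.

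\subsection{Noncommutative planes finite over their center}
Suppose that~$A$ is finite over its center~$\ZZ(A)$. Let~$z$ run through the nonzero homogeneous central elements of positive degree. The schemes~$Y_z=\Spec\ZZ(A[z^{-1}]_0)$ glue to a scheme~$Y$, finite over~$\Proj\ZZ(A)$, and the rings~$A[z^{-1}]_0$ glue to a coherent sheaf of algebras~$\Sscr$ on~$Y$. A graded module~$M$ gives an~$\Sscr$-module~$\widetilde{M}$ with sections~$M[z^{-1}]_0$ over~$Y_z$. We put~$\Sscr_i=\widetilde{A(i)}$.

The exact functor~$M\mapsto\widetilde{M}$ induces an equivalence
\begin{equation}
  \label{equation:serre}
  \qgr A\cong\coh\Sscr.
\end{equation}
Indeed, passing to a Veronese subalgebra~$A^{(d)}$ does not change~$\qgr A$~\cite[proposition~5.10]{AZ}. For suitable~$d$ the ring~$\ZZ(A)^{(d)}$ is generated in degree~1, and~\eqref{equation:serre} is Serre's theorem for this ring, applied to modules with an action of~$A^{(d)}$.

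\begin{theorem}[Artin--Tate--Van den Bergh, Le Bruyn, Van Gastel]
  \label{theorem:structure}
  Let~$A$ be finite over its center, and let~$s\geq 1$ be minimal such that~$(\sigma^s)^*\mathcal{L}\cong\mathcal{L}$. Then
  \begin{enumerate}
    \item $Y\cong\PP^2$~\cite{VanGastel};
    \item $\Sscr$ is a sheaf of maximal orders~\cite[proposition~1]{LeBruyn}, hence reflexive and so locally free, and its rank is~$s^2$~\cite[theorem~7.3]{ATV2};
    \item every fat point module has multiplicity~$s$~\cite[theorem~7.3, propositions~7.5 and~7.7]{ATV2}.
  \end{enumerate}
\end{theorem}

In~\cite{ATV2} the two numerical statements are phrased in terms of~$A[g^{-1}]_0$, where~$g\in A_3$ is the normal element defining~$C$. This ring has the same ring of fractions as~$\Sscr$ and is Azumaya of rank~$s^2$. A fat point module gives a simple module over it, of dimension equal to the multiplicity.

\subsection{Sheaves of algebras}
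Let~$X$ be a smooth projective variety and let~$\Bscr$ be an~$\Oscr_X$-algebra which is locally free of finite rank. We write~$\Db(\Bscr)$ for the bounded derived category of~$\coh\Bscr$. A coherent~$\Bscr$-module~$\mathcal{P}$ is \emph{locally projective} if it is locally a direct summand of a free~$\Bscr$-module. It is then a vector bundle on~$X$, and~$\sHom_\Bscr(\mathcal{P},-)$ is exact, so for~$K\in\Db(\Bscr)$ we have
\begin{equation}
  \label{equation:local-global}
  \Ext_\Bscr^\bullet(\mathcal{P},K)\cong\HH^\bullet(X,\sHom_\Bscr(\mathcal{P},K)).
\end{equation}
The functor~$-\otimes\Bscr$ is left adjoint to the forgetful functor and both are exact, so for~$\mathcal{G}\in\coh X$ we have
\begin{equation}
  \label{equation:adjunction}
  \Ext_\Bscr^\bullet(\mathcal{G}\otimes\Bscr,K)\cong\Ext_X^\bullet(\mathcal{G},K).
\end{equation}

If~$\Bscr$ is an order, then by Auslander--Goldman it is maximal as soon as its stalks in codimension~1 are maximal. Such a stalk is maximal if its radical is generated by a regular normal element and has simple quotient~\cite[theorems~1.5 and~2.3]{AG}. In particular~$\Bscr$ is maximal wherever it is Azumaya.

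\subsection{Exceptional collections and mutation}
A sequence~$(E_1,\dotsc,E_r)$ in~$\Db(\Bscr)$ is \emph{exceptional} if~$\Ext^\bullet(E_i,E_i)=k$ for all~$i$ and~$\Ext^\bullet(E_i,E_j)=0$ for~$i>j$. It is \emph{strong} if all~$\Ext^\bullet(E_i,E_j)$ are concentrated in degree~0, and \emph{full} if the triangulated subcategory~$\Tscr$ it generates is~$\Db(\Bscr)$.

Suppose that~$\Ext^\bullet(E_i,K)$ has finite total dimension for all~$i$ and~$K$. Successive cones of evaluation maps then give a triangle~$T\to K\to K'$ with~$T\in\Tscr$ and~$\Ext^\bullet(\Tscr,K')=0$~\cite[theorem~3.2]{Bondal}. So in this case an exceptional sequence is full if its right orthogonal is zero.

A basis of a lattice with a bilinear form is \emph{exceptional} if its Gram matrix is upper unitriangular. A \emph{mutation} replaces two consecutive vectors~$(v,w)$ by~$(w-\langle v,w\rangle v,v)$, and gives another exceptional basis. The form is \emph{of type}~\eqref{equation:Bm} if mutations and sign changes lead to this Gram matrix. The following fact is~\cite[proposition~14]{BP}. We check it using the class of a point, as in the numerical blowups of~\cite{dTVdB}.

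\begin{proposition}
  \label{proposition:mutation}
  A form with Gram matrix
  \begin{equation}
    \tag{$\mathrm{B}'_m$}
    \label{equation:Bm-prime}
    \begin{pmatrix}
      1 & 3 & 6 & m \\
      0 & 1 & 3 & m \\
      0 & 0 & 1 & m \\
      0 & 0 & 0 & 1
    \end{pmatrix}
  \end{equation}
  is of type~\eqref{equation:Bm}.

  \begin{proof}
    Call the basis~$(e_0,e_1,e_2,e_3)$ and put~$\delta=e_0-2e_1+e_2$, so that~$\langle\delta,e_i\rangle=1$ for~$i=0,1,2$. Mutating~$e_3$ to the front turns it into~$e_3-m\delta$. After also mutating~$(e_1,e_2)$ and changing two signs we have the basis~$(m\delta-e_3,e_0,3e_1-e_2,e_1)$, whose Gram matrix is~\eqref{equation:Bm}.
  \end{proof}
\end{proposition}

\section{Construction}
\label{section:construction}

\subsection{The order at a fat point}
Let~$A$ be finite over its center, let~$F$ be a fat point module and put~$\Fscr=\widetilde{F}$. Let~$x\in\PP^2$ be a closed point in the support of~$\Fscr$. As~$\Fscr$ is simple it equals its nonzero quotient~$k(x)\otimes\Fscr$, so it is a simple module over the fibre~$k(x)\otimes\Sscr$.

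\begin{lemma}
  \label{lemma:local}
  For all~$i\in\mathbb{Z}$ the module~$\Sscr_i$ is locally projective, and
  \begin{equation}
    \label{equation:hom-to-F}
    \sHom_\Sscr(\Sscr_i,\Fscr)\cong k(x)^{\oplus s}.
  \end{equation}
  Moreover~$k(x)\otimes\Sscr$ is isomorphic to~$\Mat_s(k)$ as an algebra, and to~$\Fscr^{\oplus s}$ as a module.

  \begin{proof}
    Consider a chart~$Y_z$ and put~$R=A[z^{-1}]$. Since~$A$ is generated in degree~1, the element~$1=zz^{-1}=z^{-1}z$ lies in~$R_1R_{-1}$ and in~$R_{-1}R_1$. So~$R$ is strongly graded, and taking the part of degree~0 is an equivalence from graded~$R$-modules to~$R_0$-modules~\cite[theorem~2.8]{Dade}. In particular~$\Sscr_i(Y_z)=R(i)_0$ is projective.

    Now choose~$z$ with~$x\in Y_z$, so that~$F[z^{-1}]\neq 0$. The submodule of~$F$ killed by~$z$ then defines a proper subobject of the simple object~$\pi F$. It is thus finite-dimensional, and hence zero. As~$\dim_kF_n=s$ for all~$n\geq 0$, multiplication by~$z$ is bijective in these degrees, and every homogeneous component of~$F[z^{-1}]$ has dimension~$s$. This proves~\eqref{equation:hom-to-F}, because
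    \[
      \Hom_{R_0}\bigl(R(i)_0,F[z^{-1}]_0\bigr)\cong\Hom_{\gr R}\bigl(R(i),F[z^{-1}]\bigr)\cong F[z^{-1}]_{-i}.
    \]

    Taking~$i=0$ shows that~$\Fscr$ has dimension~$s$. By Burnside's theorem the action on~$\Fscr$ gives a surjection~$k(x)\otimes\Sscr\to\Mat_s(k)$. Both sides have dimension~$s^2$, so it is an isomorphism, and~$\Mat_s(k)$ is the sum of~$s$ copies of its simple module.
  \end{proof}
\end{lemma}

\subsection{Description of the exceptional sequence}
Let~$p\colon X\to\PP^2$ be the blowup in~$x$, let~$E\cong\PP^1$ be the exceptional curve and let~$H$ be the pullback of a line. We put
\[
  \Bscr=p^*\Sscr,\qquad\Bscr_i=p^*\Sscr_i,\qquad\Escr=p^*\Fscr,
\]
and~$\Bscr(D)=\Oscr_X(D)\otimes\Bscr$ for a divisor~$D$. Here~$p^*$ is the usual pullback of sheaves. On~$\Sscr$-modules it agrees with the pullback along the morphism of ringed spaces~$(X,\Bscr)\to(\PP^2,\Sscr)$. By lemma~\ref{lemma:local} the~$\Bscr_i$ are locally projective and coincide with the derived pullbacks used in~\cite{BP}.

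\begin{theorem}
  \label{theorem:main}
  For every quadratic 3-dimensional Artin--Schelter regular algebra~$A$ which is finite over its center, and every fat point module~$F$, the algebra~$\Bscr$ is a sheaf of maximal orders on~$X\cong\mathbb{F}_1$, and
  \[
    \Db(\Bscr)=\langle\Bscr_0,\Bscr_1,\Bscr_2,\Escr\rangle
  \]
  is a full and strong exceptional collection. Its Gram matrix is~\eqref{equation:Bm-prime} with~$m=s$.

  \begin{proof}
    By lemma~\ref{lemma:local} the order~$\Sscr$ is Azumaya near~$x$, so~$\Bscr$ is Azumaya near~$E$. Outside~$E$ it agrees with~$\Sscr$. Hence it is a maximal order. Since~$p^*k(x)=\Oscr_E$, the same lemma gives
    \begin{equation}
      \label{equation:key}
      \Escr^{\oplus s}\cong\Oscr_E\otimes\Bscr\quad\text{in }\coh\Bscr,
      \qquad
      \Escr\cong\Oscr_E^{\oplus s}\quad\text{in }\coh X.
    \end{equation}

    \smallskip\noindent\emph{Morphisms out of~$\Bscr_i$.}
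    As~$\Sscr_i$ is locally projective, we have~$\sHom_\Bscr(\Bscr_i,p^*\mathcal{M})\cong p^*\sHom_\Sscr(\Sscr_i,\mathcal{M})$ for all~$\mathcal{M}\in\coh\Sscr$. For~$\mathcal{M}=\Fscr$ this sheaf is~$\Oscr_E^{\oplus s}$ by~\eqref{equation:hom-to-F}. For~$\mathcal{M}=\Sscr_j$ it is the pullback of a vector bundle, and has the same cohomology as that bundle because~$\mathbf{R}p_*\Oscr_X\cong\Oscr_{\PP^2}$. So~\eqref{equation:local-global} and~\eqref{equation:artin-zhang} give for~$0\leq i,j\leq 2$ that
    \[
      \Ext_\Bscr^\bullet(\Bscr_i,\Escr)\cong k^{\oplus s},
      \qquad
      \Ext_\Bscr^\bullet(\Bscr_i,\Bscr_j)\cong\Ext_\Sscr^\bullet(\Sscr_i,\Sscr_j)\cong A_{j-i},
    \]
    both concentrated in degree~0.

    \smallskip\noindent\emph{Morphisms out of~$\Escr$.}
    By~\eqref{equation:key} and~\eqref{equation:adjunction} we have for all~$K\in\Db(\Bscr)$ that
    \begin{equation}
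      \label{equation:out-of-E}
      \Ext_\Bscr^\bullet(\Escr,K)^{\oplus s}\cong\Ext_X^\bullet(\Oscr_E,K).
    \end{equation}
    Resolve~$\Oscr_E$ by~$\Oscr_X(-E)\to\Oscr_X$, and note that the vector bundle~$\Bscr_j$ is trivial on~$E$. This shows that the only nonzero local~$\Ext$-sheaves from~$\Oscr_E$ to~$\Bscr_j$ and to~$\Oscr_E$ are
    \begin{gather*}
      \sExt_X^1(\Oscr_E,\Bscr_j)\cong\Oscr_E(-1)^{\oplus\rk\Bscr_j}, \\
      \sHom_X(\Oscr_E,\Oscr_E)\cong\Oscr_E,
      \qquad
      \sExt_X^1(\Oscr_E,\Oscr_E)\cong\Oscr_E(-1).
    \end{gather*}
    The sheaf~$\Oscr_E(-1)$ has no cohomology. So the right-hand side of~\eqref{equation:out-of-E} vanishes for~$K=\Bscr_j$, and for~$K=\Escr\cong\Oscr_E^{\oplus s}$ it is~$k^{\oplus s}$ in degree~0. Comparing dimensions we get
    \[
      \Ext_\Bscr^\bullet(\Escr,\Bscr_j)=0,\qquad\Ext_\Bscr^\bullet(\Escr,\Escr)=k.
    \]
    The collection is therefore exceptional and strong, with the stated Gram matrix.

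    \smallskip\noindent\emph{Fullness.}
    Let~$\Tscr$ be the triangulated subcategory generated by the collection. We claim that~$\Bscr(D)\in\Tscr$ for every divisor~$D$.

    A bounded exact complex of vector bundles remains exact under~$p^*$. Applied to the sheafified shifts of~\eqref{equation:koszul}, this shows that~$\Bscr_i\in\Tscr$ for all~$i\in\mathbb{Z}$. By~\eqref{equation:serre} and the finite global dimension of~$A$, the module~$\Oscr_{\PP^2}(a)\otimes\Sscr$ has a finite resolution by finite sums of the~$\Sscr_i$. Pulling it back gives~$\Bscr(aH)\in\Tscr$ for all~$a\in\mathbb{Z}$.

    Let~$f=H-E$ be the class of a fibre of the ruling~$X\to\PP^1$. There are exact sequences
    \begin{gather*}
      0\to\Bscr(aH-E)\to\Bscr(aH)\to\Escr^{\oplus s}\to 0, \\
      0\to\Bscr(D-f)\to\Bscr(D)^{\oplus 2}\to\Bscr(D+f)\to 0,
    \end{gather*}
    the first by~\eqref{equation:key} and the second by the Euler sequence on~$\PP^1$. By the first,~$\Tscr$ contains~$\Bscr(aH+bf)$ for all~$a$ and for~$b=0,1$. The second extends this to all~$b\in\mathbb{Z}$, which proves the claim.

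    By~\eqref{equation:local-global} and~\eqref{equation:out-of-E} the~$\Ext$-groups out of the four objects have finite total dimension. So it remains to show that an object~$K$ with~$\Ext_\Bscr^\bullet(\Tscr,K)=0$ is zero. By the claim and~\eqref{equation:adjunction} we have~$\HH^\bullet(X,K(D))=0$ for all~$D$. For~$D$ sufficiently ample the twisted cohomology sheaves~$\mathcal{H}^n(K)(D)$ are globally generated and have no higher cohomology. Then~$\HH^0(X,\mathcal{H}^n(K)(D))\cong\HH^n(X,K(D))=0$, so~$\mathcal{H}^n(K)=0$ for all~$n$.
  \end{proof}
\end{theorem}

\begin{remark}
  As~$A$ and~$F$ are arbitrary, the theorem covers the three-parameter families of~\cite[remark~27]{BP}. We do not reprove the blowup formula~\cite[theorem~30]{BP}, which also applies to centers of positive dimension.
\end{remark}

\subsection{Explicit orders for every \texorpdfstring{$m$}{m}}
\label{subsection:explicit}
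It remains to see that every multiplicity occurs. Let~$m\geq 2$, let~$\zeta$ be a primitive~$m$th root of unity, and consider the skew polynomial algebra
\begin{equation}
  \label{equation:skew}
  A=k\langle u,v,w\rangle/(vu-\zeta uv,\ wu-uw,\ wv-vw).
\end{equation}
It is Artin--Schelter regular, and finite over the central subalgebra~$k[u^m,v^m,w^m]$. The following facts about it are well known. We prove them without using theorem~\ref{theorem:structure}.

\begin{proposition}
  \label{proposition:skew}
  For the algebra~\eqref{equation:skew} we have~$Y\cong\PP^2$, and~$\Sscr$ is a locally free sheaf of maximal orders of rank~$m^2$. Every closed point outside the coordinate triangle supports a fat point module of multiplicity~$m$.

  \begin{proof}
    For~$z=w^m,u^m,v^m$ the ring~$A[z^{-1}]_0$ is~$k\langle a,b\rangle/(ba-\zeta ab)$, where~$(a,b)$ is respectively
    \[
      (uw^{-1},vw^{-1}),\qquad(vu^{-1},wu^{-1}),\qquad(wv^{-1},uv^{-1}).
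    \]
    This ring is free of rank~$m^2$ over its center~$k[a^m,b^m]$. The three centers are the standard charts of~$\Proj k[u^m,v^m,w^m]$, so~$Y\cong\PP^2$.

    Let~$\alpha,\beta\in k^\times$. On a vector space~$V$ with basis~$(\epsilon_j)_{j\in\mathbb{Z}/m}$ put~$\epsilon_ja=\alpha\zeta^j\epsilon_j$ and~$\epsilon_jb=\beta\epsilon_{j+1}$. This module is simple, as~$b$ cyclically permutes the eigenlines of~$a$. Let~$u,v,w$ act on~$F=V[t]$ as~$at,bt,t$. If~$\bigoplus_nN_nt^n$ is a nonzero graded submodule, then the subspaces~$N_n$ increase to a nonzero submodule of~$V$, so~$N_n=V$ for~$n\gg 0$. Hence~$F$ is a fat point module of multiplicity~$m$, supported at~$[\alpha^m:\beta^m:1]$.

    By Burnside's theorem the fibre of~$\Sscr$ at this point is~$\Mat_m(k)$, so~$\Sscr$ is Azumaya outside the triangle. At the prime~$(a^m)$ of one of the charts the regular normal element~$a$ generates the radical, with quotient the field~$k(b)$, and similarly at~$(b^m)$. So~$\Sscr$ is maximal by the Auslander--Goldman criterion.
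  \end{proof}
\end{proposition}

\begin{proof}[Proof of theorem~\ref{theorem:existence}]
  Take the algebra~\eqref{equation:skew} and one of the fat point modules above. Proposition~\ref{proposition:skew} provides, with~$s=m$, everything that lemma~\ref{lemma:local} and theorem~\ref{theorem:main} use from theorem~\ref{theorem:structure}. We obtain a sheaf of maximal orders on~$\mathbb{F}_1$ with a full and strong exceptional collection whose Gram matrix is~\eqref{equation:Bm-prime}. By proposition~\ref{proposition:mutation} its Euler form is of type~\eqref{equation:Bm}.
\end{proof}

\begin{remark}
  The integer~$s$ is defined in~\cite{BP} as in theorem~\ref{theorem:structure}, and is then identified with the order of~$\sigma^3$~\cite[proposition~16]{BP}. This identification holds for Calabi--Yau algebras, such as the Sklyanin algebras, but in general it must be corrected by the Nakayama automorphism, see Itaba--Mori~\cite[\S3]{IM}. For example, for~\eqref{equation:skew} with~$m=3$ we have~$\sigma^3=\mathrm{id}$ and~$s=3$. The proof above does not use the identification.
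\end{remark}

\end{document}
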